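# Tightness and a third-order Gaussian law for the maximum of the characteristic polynomial of a random permutation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be the maximum of $\log|\det(I-zP)|$ on the unit circle, where $P$ is a random $N\times N$ permutation matrix. The best previous result locates $M$ up to $o(\log\log N)$. We locate it up to a tight error, using an explicit centering that depends on the cycle lengths. We deduce the limit law of $M$ given the number of cycles: it is Gaussian, on the scale $\sqrt{\log\log N}$. The results cover uniform and Ewens permutations. We also prove a central limit theorem for the log-probability that one Brownian motion stays above another.

## 1. Introduction

Put $\mathbb T=\mathbb R/\mathbb Z$, $e(x)=e^{2\pi ix}$ and $f(x)=\log|1-e(x)|$. If the permutation matrix $P$ has cycle lengths $L_1\le\dots\le L_K$, then
$$M:=\max_{|z|=1}\log|\det(I-zP)|=\max_{t\in\mathbb T}\sum_{j\le K}f(L_jt).$$
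Let $\mathbb P_{N,k}$ be the uniform law on permutations of $N$ points with $k$ cycles. This is the law of any Ewens permutation, in particular a uniform one, conditioned on $K=k$.

Let $\lambda(\beta)=\log\int_{\mathbb T}e^{\beta f}\ge0$. The function $\beta\lambda'(\beta)-\lambda(\beta)$ increases from $0$ to $\infty$ on $(0,\infty)$. For $\kappa>0$, define positive numbers $h,\beta,\sigma,\rho$ by
$$h=1/\kappa=\beta\lambda'(\beta)-\lambda(\beta),\qquad \sigma^2=\beta^2\lambda''(\beta),\qquad \rho=h/\sigma .$$
We write $\lambda=\lambda(\beta)$. Unless stated otherwise $\kappa=k/\log N$, so that $hk=\log N$.

Let $B,W$ be independent standard Brownian motions. For a compact interval $J\subset(0,\infty)$ and a continuous function $w$, put
$$\Phi_J(w)=-\log\mathbb P(B_u\ge w(u)\text{ for all }u\in J).$$
If $w$ is random, the probability is taken over $B$ only. Mallein and Miłoś [MM1] introduced the exponent $\gamma(\rho)=\lim_{T\to\infty}\Phi_{[1,T]}(\rho W)/\log T$ and showed that it exceeds $1/2$. Set
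$$c(\kappa)=\frac{2\gamma(\rho)+1/2}{\beta}.$$

### Previous results

For Haar unitary matrices, Fyodorov, Hiary and Keating [FHK] conjectured that the analogue of $M$, minus $\log N-\frac34\log\log N$, converges in law. Tightness was proved in [CMN] and convergence in [PZ].

For uniform permutations, Cook and Zeitouni [CZ] proved that $M/\log N\to x_0\approx0.652$ in probability. Cook and Gu [CG] found the $\log\log N$ correction in a model with continuous frequencies and independent phases, and conjectured it for permutations. Lu [Lu] proved their conjecture, and showed that under $\mathbb P_{N,k}$
$$M=\frac{\log N+k\lambda}{\beta}-c(\kappa)\log\log N+o_{\mathbb P}(\log\log N).\tag{1}$$
As noted in [Lu], this gives neither a tight remainder nor a limit law. We settle both questions.

### New results

Put $n=k-1$ and $m=\lfloor n/3\rfloor$. Let $\omega$ be the linear interpolation of $\omega(j)=(jh-\log L_j)/\sigma$.

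**Theorem 1 (tightness).** Suppose $k/\log N\to\kappa_0\in(0,\infty)$. Under $\mathbb P_{N,k}$, the following variables are tight:
$$M-\frac1\beta\Big(\log N+k\lambda-\tfrac12\log k-\Phi_{[1,m]}(\omega)-\Phi_{[1,m]}(\omega(n-\cdot))\Big).$$

**Theorem 2 (limit law).** Under the same hypothesis, with $\beta_0,\rho_0$ the parameters of $\kappa_0$,
$$\frac{M-(\log N+k\lambda)/\beta+c(\kappa)\log\log N}{\sqrt{\log\log N}}\ \Longrightarrow\ \mathcal N\big(0,\,2v(\rho_0)^2/\beta_0^2\big).$$
Here $v$ is the strictly positive function of Theorem 3.

**Theorem 3 (Brownian wall).** Locally uniformly in $\rho>0$, we have $\mathbb E\,\Phi_{[1,T]}(\rho W)=\gamma(\rho)\log T+O(1)$. There is a continuous $v:(0,\infty)\to(0,\infty)$ such that, as $T\to\infty$ and $\rho\to\rho_0>0$,
$$\frac{\Phi_{[1,T]}(\rho W)-\gamma(\rho)\log T}{\sqrt{\log T}}\Longrightarrow\mathcal N(0,v(\rho_0)^2).$$

By a subsequence argument, Theorems 1 and 2 hold uniformly for $\kappa$ in compact subsets of $(0,\infty)$.

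**Corollary 4.** Under the Ewens law with parameter $\theta>0$, Theorem 1 holds with $k=K$. Moreover, with all parameters now evaluated at $\kappa=\theta$,
$$M=\frac{\log N+\lambda K}{\beta}-c(\theta)\log\log N+\frac{\sqrt2\,v(\rho)}{\beta}\sqrt{\log\log N}\;Z_N,$$
where $Z_N$ and $(K-\theta\log N)/\sqrt{\theta\log N}$ converge jointly to independent standard Gaussians. No centering that depends only on $N$ and $K$ makes $M$ tight.

We do not claim that the tight remainder in Theorem 1 converges in law.

### Method and credit

The starting point is Tsou's separation of sizes from phases [T, Section 7]. He groups cycle lengths into boxes on which the size of $\ell$ is essentially fixed while $(\ell s,\ell t)$ equidistributes. A spectral statistic then behaves as a functional of the sizes with independent uniform marks. Tsou does this for macroscopic cycles and fixed angles. We do it at every scale and outside small sets of angles, with errors summable over all cycles.

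Several other ideas come from earlier work.

- Conditioning on coarse sizes also appears in [CZ]. Harmonic sampling and phase-cell comparisons appear in [Lu].
- Centering by a quenched barrier probability and coupling on dyadic blocks follow Kriechbaum [K1, K2].
- The use of FKG, convexity and a three-part path decomposition follows [MM1, MM2].
- Deducing a central limit theorem from almost additivity is a device familiar from the range of random walks.

We use no result of [CZ], [CG] or [Lu].

**Conventions.** Constants $c,C$ may depend on a compact range of $\kappa$ (or $\rho$) and on the parameters $A,D$ below, but not on $N$. The symbol $\Psi(x)$ denotes a function $C\exp(Cx^{1/25})$, where $C$ may change at each occurrence. We write $\|x\|$ for the distance from $x$ to $\mathbb Z$.

## 2. Brownian motion above a fixed wall

We use two standard facts. Both hold on finite time grids, and they pass to the limit for the functionals used here.

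- **FKG** [KR]. Let $X=X_0+B$, with $X_0$ independent of $B$ and taking at most two values. Increasing functionals of $X$ are positively correlated, also after conditioning on $\{X\ge w\text{ on }J\}$. This holds because the grid densities are log-supermodular. In particular, $\Phi_{J\cup J'}\le\Phi_J+\Phi_{J'}$.
- **Prékopa** [P]. The map $w\mapsto\Phi_J(w)$ is convex.

**Lemma 5.** Let $E=\{B\ge w\text{ on }J\}$.

(a) If $w(u)\le a+bu$ on $J$, with $a,b\ge0$, then $\mathbb E[B_s^+\mid E]\le a+bs+C\sqrt s$ for all $s>0$.

(b) Let $\psi$ be concave, nondecreasing and Lipschitz, with $\psi(0)=0$ and $\int_0^\infty\psi'^2<\infty$. Put $\mu=-d\psi'$ and assume $\int\sqrt s\,\mu(ds)<\infty$. Then
$$\Phi_J(w+\psi)-\Phi_J(w)\le\tfrac12\int\psi'^2+\int\mathbb E[B_s^+\mid E]\,\mu(ds).$$

*Proof.* (a) Take $t\ge\max(2s,\max J)$. Let $X_0$ be uniform on $\{0,a+\sqrt s\}$, and let $E'=\{X\ge w\text{ on }J\}$. The functional
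$$G=\mathbf 1\{X_0=a+\sqrt s\}\,\mathbf 1\{X_u\ge a+bu\text{ on }[0,t]\}\,e^{bX_t}$$
is increasing and vanishes off $E'$. Two applications of FKG give
$$\mathbb E[B_s^+\mid E]=\mathbb E[X_s^+\mid E',X_0=0]\le\mathbb E[X_s^+\mid E']\le\mathbb E[X_s^+G]/\mathbb EG.$$
Under the weight $G$, the process $X_u-a-bu$ is a Brownian motion started at $\sqrt s$ and conditioned to stay nonnegative until time $t$. That conditioning event has probability at least $c\sqrt{s/t}$. Survival from height $y$ at time $s$ has probability at most $Cy/\sqrt t$. So the conditional mean at time $s$ is at most $C\,\mathbb E(\sqrt s+B_s)^2/\sqrt s\le C\sqrt s$.

(b) By the Cameron–Martin formula,
$$e^{-\Phi_J(w+\psi)}=\mathbb E\big[\mathbf 1_E\exp\big(-\textstyle\int\psi'\,dB-\frac12\int\psi'^2\big)\big].$$
Use $\int\psi'\,dB=\int B_s\,\mu(ds)$ and Jensen's inequality conditionally on $E$. ∎

**Lemma 6.** Suppose $w(u)\le A\min(u^{0.51},\sqrt m)$ on $[1,m]$, and let $D\ge0$.

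(a) For $1\le s\le m$, we have $\Phi_{[1,s]}(w)\le Cs^{1/50}$.

(b) If $|\tilde w(u)-w(u)|\le D(u^{1/4}+u/\sqrt m)$, then $|\Phi_{[1,m]}(\tilde w)-\Phi_{[1,m]}(w)|\le C$.

(c) For $0\le s\le m$ and $z\ge0$,
$$\mathbb P\big(z+B_u-B_s\ge w(u)-Du^{1/4}\text{ on }[s\vee1,m]\big)\le\Psi(s+z)\,e^{-\Phi_{[1,m]}(w)}.$$

*Proof.* (a) Apply Lemma 5 to the zero wall with $\psi(u)=A\min(u,u^{0.51},s^{0.51})$, and use $\Phi_{[1,s]}(0)=\frac12\log s+O(1)$.

(b) Let $E$ be the survival event for any wall below $w$, on any subinterval of $[1,m]$. Apply Lemma 5(a), first with the tangent to $Au^{0.51}$ at $s$, then with a horizontal line. This gives
$$\mathbb E[B_s^+\mid E]\le Cs^{0.51}\quad(s\ge1),\qquad \mathbb E[B_m^+\mid E]\le C\sqrt m.\tag{2}$$
Let $\psi(u)=D\min(u,u^{1/4})+D\min(u,m)/\sqrt m$. Then $\int\psi'^2\le C$. The measure $\mu$ has an atom $O(1)$ at $1$, an atom $D/\sqrt m$ at $m$, and density $O(s^{-7/4})$ on $(1,\infty)$. By Lemma 5(b) and (2),
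$$\Phi_{[1,m]}(w+\psi)-\Phi_{[1,m]}(w-\psi)\le C.$$
Monotonicity of $\Phi$ gives (b).

(c) By (b) we may take $D=0$. Put $s'=1+s+z^2$. If $s'\ge m$, then (a) makes the right side at least $1$. Otherwise, intersect with the independent event $\{B_s\ge0\}$. This bounds the probability by $2\exp(-\Phi_{[s',m]}(w-z))$. Lemma 5(b) with $\psi(u)=z\min(u/s',1)$, together with (2), gives
$$\Phi_{[s',m]}(w)-\Phi_{[s',m]}(w-z)\le Cs'^{\,0.01}.$$
By FKG and (a), $\Phi_{[1,m]}(w)\le\Phi_{[s',m]}(w)+Cs'^{\,1/50}$. These bounds prove (c). ∎

## 3. Proof of Theorem 3

Put $F_\tau=\Phi_{[1,e^\tau]}(\rho W)$. By scaling, $\Phi_{[s,t]}(\rho W)$ has the law of $F_{\log(t/s)}$. All moments are finite, since $\Phi_{[1,T]}(w)\le C_T(1+\sup|w|^2)$.

**Almost additivity.** Let $s=e^{-\tau}$ and $t=e^{\tau'}$. The variable $\Lambda=1+\rho\sup_u|W_u|/(1+u)$ has all moments. Fix $W$, and let $E_1,E_2$ be the events that $B\ge\rho W$ on $[s,1]$ and on $[1,t]$.

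Lemma 5(a) gives $\mathbb P(B_1\le C\Lambda\mid E_1\cap E_2)\ge\frac12$. Since $\mathbb P(E_2\mid B_1=x)$ increases with $x$, the Markov property gives
$$\mathbb P(E_1\cap E_2)\le2\,\mathbb P(E_1)\,\mathbb P(E_2\mid B_1=C\Lambda)\le\frac{2\,\mathbb P(E_1)\mathbb P(E_2)}{\mathbb P(B_1\ge C\Lambda)}.$$
Together with FKG, this yields
$$0\le\Phi_{[s,1]}(\rho W)+\Phi_{[1,t]}(\rho W)-\Phi_{[s,t]}(\rho W)\le C\Lambda^2 .$$
On $[1,t]$, replace $W_u$ by $W_u-W_1+Z$, with $Z$ an independent standard Gaussian. The middle term keeps its law and becomes independent of the first. The wall moves by a constant of size $\delta=\rho|Z-W_1|$. By Lemma 5 with $\psi=\delta\min(u,1)$, the middle term changes by at most $\delta^2+C\delta\Lambda$.

Hence, in the $L^4$ Wasserstein distance,
$$\mathcal W_4\big(\mathrm{Law}(F_{\tau+\tau'}),\ \mathrm{Law}(F_\tau)*\mathrm{Law}(F_{\tau'})\big)\le C.\tag{3}$$
By iteration, splitting into $q$ independent pieces costs at most $Cq$.

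**Moments.** The increasing function $\tau\mapsto\mathbb EF_\tau$ is additive up to $O(1)$. So $\mathbb EF_\tau=\gamma\tau+O(1)$ for some $\gamma=\gamma(\rho)$, which is convex in $\rho$ by Prékopa's theorem.

Let $\nu_p(\tau)=\|F_\tau-\mathbb EF_\tau\|_{L^p}$. From (3),
$$\nu_2(2\tau)\le\sqrt2\,\nu_2(\tau)+C,\qquad \nu_4(2\tau)\le2^{1/4}\nu_4(\tau)+2\nu_2(\tau)+C.$$
So $\nu_2(\tau)$ and $\nu_4(\tau)$ are $O(\sqrt\tau)$ for $\tau\ge1$. In particular, $F_\tau/\tau\to\gamma$ in probability.

This $\gamma$ agrees with the exponent of [MM1, Theorem 1.1], which is defined through the event $\{1+B\ge\rho W\text{ on }[0,T],\ B_T>\rho W_T\}$. Indeed, by FKG and Lemma 5, the two log-probabilities differ by a tight amount.

**Variance and normality.** Put $V(\tau)=\nu_2(\tau)/\sqrt\tau$. Splitting $\tau$ into pieces of length $b\in[1,\tau]$ and a remainder gives
$$|V(\tau)-V(b)|\le C\big(\sqrt\tau/b+\sqrt{b/\tau}\big).$$
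Taking $b=\tau^{4/5}$ shows that $|V(\tau')-V(\tau)|\le C\tau^{-1/10}$ for $\tau\le\tau'\le\tau^{7/5}$. Iterating, $V(\tau)$ converges to a limit $v(\rho)$, locally uniformly in $\rho$. Each $V(\tau)$ is continuous in $\rho$, by convexity of $F_\tau$ and dominated convergence. Hence $v$ is continuous.

Now split $\tau$ into $\lfloor\tau^{1/4}\rfloor$ equal pieces. The error from (3) is $o(\sqrt\tau)$. The bound on $\nu_4$ and Lyapunov's theorem give the central limit theorem.

**Positivity.** Let $\tau$ be an integer and $T=e^\tau$. Put $\psi(u)=\min(u,\sqrt u,\sqrt T)$, so that $\int\psi'^2=1+\tau/4$. The function
$$g(a)=\mathbb E\,\Phi_{[1,T]}(\rho(W+a\psi))$$
is convex. Jensen's inequality gives
$$g(0)\ge-\log\mathbb P(B-\rho W\ge0\text{ on }[1,T])\ge\tau/2-C,$$
where this probability is over both motions. By FKG, scaling and dominated convergence, a sufficiently large fixed $a$ satisfies
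$$g(-a)\le\tau\,\mathbb E\,\Phi_{[1,e]}\big(\rho(W-a\sqrt{\cdot}\,)\big)\le\tau/4 .$$
Hence $g'(0)\ge(\tau/4-C)/a$. On the other hand, the Cameron–Martin formula gives
$$g'(0)=\mathbb E\big[F_\tau\textstyle\int\psi'\,dW\big]\le\nu_2(\tau)\sqrt{1+\tau/4}.$$
Therefore $v(\rho)\ge1/(2a)>0$. ∎

## 4. A ballot estimate

Put $d_l=1+\min(l,n-l)$. Call $(w_l)_{0\le l\le n}$ **$A$-regular** if $|w_l|\le A\min(d_l^{0.51},\sqrt n)$ for all $l$. For such a sequence, linearly interpolated, define
$$\Phi^+=\Phi_{[1,m]}(w),\qquad\Phi^-=\Phi_{[1,m]}(w(n-\cdot)),\qquad\Delta=\tfrac12\log n+\Phi^++\Phi^-.$$
Lemma 6(a) gives $0\le\Delta\le Cn^{1/50}$.

Let $\Theta$ have density $e^{\beta f-\lambda}$ on $\mathbb T$, and put $\xi^\circ=\beta(\lambda'(\beta)-f(\Theta))/\sigma$. This variable has mean $0$, variance $1$ and a uniformly bounded exponential moment. For sums $S_q^\circ$ of $q$ independent copies, we use two classical results.

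- **Sakhanenko** [Sa]. There is a coupling with $\mathbb E\exp(c\max_{l\le q}|S^\circ_l-B_l|)\le C\sqrt q$.
- **Stone** [St]. Uniformly in $x$, we have $\mathbb P(S_q^\circ\in[x,x+\frac12])=(8\pi q)^{-1/2}e^{-x^2/2q}+o(q^{-1/2})$.

Both are uniform for $\beta$ in a compact set. For the second, the density of $\xi^\circ$ depends $L^1$-continuously on $\beta$. So the moduli of the characteristic functions are uniformly bounded away from $1$ outside any neighbourhood of $0$, as the Fourier proof requires.

Call independent variables $\xi_l$ **admissible** if each can be coupled to a copy $\xi_l^\circ$ of $\xi^\circ$ so that
$$\mathbb E\,e^{c|\xi_l-\xi_l^\circ|}\le1+Cd_l^{-3}.$$

**Proposition 7.** Let $w$ be $A$-regular, let $0\le i\le n/4$ and $3n/4\le j\le n$, and let $|\zeta|\le\sqrt n$. Let $\xi_{i+1},\dots,\xi_j$ be admissible. Put $S_l=\xi_{i+1}+\dots+\xi_l$ and
$$H_l=x+S_l-(w_l-w_i)-\zeta\mathbf 1\{l>n/2\}.$$

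(a) If $|x|\le z$, then
$$\mathbb P\big(H_l\ge-z-Dd_l^{1/4}\text{ for }i\le l\le j,\ |H_j|\le z\big)\le\Psi(d_i+d_j+z)\,e^{-\Delta}.$$

(b) Let $r\ge r_0(A,D)$, let $n$ be sufficiently large, and take $i=r$, $j=n-r$, $x=r^{2/3}$. Then, with $c$ independent of $r$,
$$\mathbb P\big(H_l\ge Dd_l^{1/4}\text{ for }i\le l\le j,\ H_j\in[x,x+1]\big)\ge c\,e^{-\Delta}.$$

*Proof.* **Coupling.** Interpolate $S$ linearly. Cut $[i,m]$ into consecutive blocks $[s,s']$ with $s'=\min(2s+1,m)$. Couple the increments of $S$ and $B$ independently on each block. Call a block *bad* if, somewhere on it,
$$|(S_u-S_s)-(B_u-B_s)|>(1+s)^{1/4}.$$
The sum $\sum|\xi_l-\xi_l^\circ|$ has a bounded exponential moment. Sakhanenko's theorem and Gaussian bounds between integer times therefore show that a block is bad with probability at most $Ce^{-cs^{1/4}}$. Along a run of good blocks, the accumulated error at time $u\ge1$ is at most $Cu^{1/4}$.

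Since $\mathbb Ee^{c|S_{s'}|}\le e^{Cs'}$, we have $\mathbb E\,\Psi(|S_{s'}|)\le\Psi(s)$. By Cauchy–Schwarz,
$$\mathbb E\big[\mathbf 1\{[s,s']\text{ bad}\}\,\Psi(s'+z+|S_{s'}|)\big]\le e^{-cs^{1/4}}\Psi(s+z).\tag{4}$$
The same bound holds with $B_{s'}-B_i$ in place of $S_{s'}$.

For the middle steps $m<l\le n-m$, Markov's inequality gives
$$\mathbb P\Big(\sum_{m<l\le n-m}|\xi_l-\xi_l^\circ|>\tfrac14\Big)\le Cn^{-2}.\tag{5}$$

**Proof of (a).** We first show that for $z\ge0$,
$$\mathbb P\big(z+S_l\ge w_l-Dd_l^{1/4}\text{ for }i\le l\le m\big)\le\Psi(i+z)e^{-\Phi^+}.\tag{6}$$
If no block is bad, apply Lemma 6(c) from time $i$, with a larger $D$. If $[s,s']$ is the last bad block, apply it from time $s'$, conditionally on the past. This case contributes at most $e^{-\Phi^+}$ times the left side of (4). Summing over blocks proves (6).

The event in (a) implies the event in (6), with $z$ replaced by $2z+|w_i|$. Read backwards from $j$, it also implies the analogous event for the steps $-\xi_j,\dots,-\xi_{n-m+1}$ and the wall $w(n-\cdot)$. These two events involve disjoint sets of steps. Given those steps, $|H_j|\le z$ has probability at most $C(1+z)/\sqrt n$, by Stone's theorem and (5). Multiplying the three bounds proves (a).

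**Proof of (b): the two ends.** Let $K_1$ be a large constant, chosen below. Put $\tilde w=w+D'u^{1/4}$, with $D'$ large enough to cover $Dd_l^{1/4}$ and the error along good blocks. Let $E=\{B\ge\tilde w\text{ on }[r,m]\}$.

Lemma 6(b) gives $\mathbb P(E)\ge ce^{-\Phi^+}$. FKG gives $\mathbb P(B_m\ge(K_1+1)\sqrt n\mid E)\ge c$. By (2) for $\tilde w$ and Markov's inequality, there are $C_1,K_2$, independent of $r$, such that
$$E\cap\{B_r\le C_1r^{0.51}\}\cap\{(K_1+1)\sqrt n\le B_m\le(K_2-2)\sqrt n\}$$
has probability at least $ce^{-\Phi^+}$.

On this event $0\le x+w_r-B_r\le r$, if $r$ is large. Put $X_u=x+w_r+B_u-B_r$. It follows that
$$E^*=\{X\ge\tilde w\text{ on }[r,m],\ (K_1+1)\sqrt n\le X_m\le(K_2-1)\sqrt n\}$$
has probability at least $ce^{-\Phi^+}$.

The last-bad-block argument, applied to $B$, bounds the probability that $E^*$ occurs and some block is bad by
$$e^{-\Phi^+}\sum_{s\ge r}e^{-cs^{1/4}}\Psi(s).$$
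For large $r$ this is at most $\mathbb P(E^*)/2$. So, with probability at least $ce^{-\Phi^+}$,
$$H_l\ge Dd_l^{1/4}\text{ for }r\le l\le m,\qquad H_m+w_m\in[K_1\sqrt n,K_2\sqrt n].$$
Define backward heights $H'_l=x-(S_j-S_l)+w_j-w_l$ for $n-m\le l\le j$. By the same argument, they independently satisfy the corresponding conditions with probability at least $ce^{-\Phi^-}$.

**Proof of (b): joining the ends.** Condition on both ends. It suffices that the barrier holds in the middle and that $H_{n-m}-H'_{n-m}\in[0,1]$. We show that this has probability at least $c/\sqrt n$.

By (5), it is enough to treat a walk with steps $\xi_l^\circ$. This walk starts in $[K_1\sqrt n,K_2\sqrt n]$ and must stay above $(A+3)\sqrt n$. It must end in a prescribed interval of length $\frac12$ inside $[(K_1-1)\sqrt n,(K_2+2)\sqrt n]$.

By Brownian approximation, with probability at least $c$ the first half of the walk stays above $(K_1-2)\sqrt n$ and ends within $\sqrt n$ of the target. By Stone's theorem, the second half then hits the target with probability at least $c_0/\sqrt n$. Here $c_0$ does not depend on $K_1$ or $K_2$.

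Suppose the second half hits the target but dips below $(A+3)\sqrt n$. Divide its steps into two equal groups. Either a forward partial sum of the first group, or a backward partial sum of the second, exceeds $(K_1-A-5)\sqrt n$ in modulus. Apply Kolmogorov's inequality to that group and Stone's theorem to the other. The probability is at most $C_0(K_1-A-5)^{-2}n^{-1/2}$, with $C_0$ independent of $K_1$ and $K_2$. Choose $K_1$ to make this at most $c_0/(2\sqrt n)$. ∎

## 5. The sizes

Delete the cycle containing the point $1$, and list the other $n=k-1$ cycles in random order. There are $(N-1)!/\prod\ell_i$ permutations, with these cycles ordered, that give a specified list of lengths $\ell_1,\dots,\ell_n$ with sum less than $N$.

Let $\mathcal H_N=\sum_{\ell\le N}1/\ell$. Let $\mathbb Q$ be the law of $n$ independent samples with $\mathbb Q(\ell_i=\ell)=1/(\ell\mathcal H_N)$ for $\ell\le N$. By the count above, the list has exactly the law
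$$\mathbb Q(\,\cdot\mid\mathcal A),\qquad\mathcal A=\Big\{\sum\ell_i<N\Big\}.$$
Under $\mathbb Q$, put $\ell_*=N-\sum\ell_i$ and $M=\max_t\big(f(\ell_*t)+\sum f(\ell_it)\big)$.

Assign each sample $\ell$ to the box $(R/2,R]$ containing it, where $R\in\{N,N/2,N/4,\dots\}$. Relabel the samples so that their boxes satisfy $R_1\le\dots\le R_n$, keeping the original order within each box. Given $(R_j)$, the lengths are independent, and $\ell_j$ has law proportional to $1/\ell$ on $(R_j/2,R_j]$. Set
$$R_0=1,\qquad w_j=(jh-\log R_j)/\sigma,$$
and define $\Phi^\pm$ and $\Delta$ from this wall.

**Lemma 8.** Suppose $k/\log N\to\kappa_0\in(0,\infty)$.

(a) For every $\varepsilon>0$ there is $A$ such that the following holds for large $N$ with $\mathbb Q$-probability at least $1-\varepsilon$. The wall $w$ is $A$-regular, and if $\mathcal A$ occurs then $|\omega(j)-w_j|\le Ad_j^{1/4}$ for $1\le j\le n$.

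(b) The probability $\mathbb Q(\mathcal A)$ has a positive limit.

(c) Under $\mathbb Q(\cdot\mid\mathcal A)$,
$$\frac{\Delta-(2\gamma(\rho)+\frac12)\log\log N}{\sqrt{\log\log N}}\Longrightarrow\mathcal N(0,2v(\rho_0)^2).$$

*Proof.* Define $\ell(x)$ by $\mathcal H_{\ell(x)-1}<x\le\mathcal H_{\ell(x)}$, so that $|\log\ell(x)-x|\le1$. Let $\eta_1,\dots,\eta_k$ be independent standard exponentials. Let $\Gamma_j$ be the sum of the first $j$, and $\Gamma'_j$ the sum of the last $j$. The sorted samples can be realized as $L'_j=\ell(\mathcal H_N\Gamma_j/\Gamma_k)$.

We have $\mathcal H_N/\Gamma_k=h+O_{\mathbb Q}(k^{-1/2})$. Hence, with tight implied constants that are uniform in $j$,
$$\sigma w_j=h(j-\Gamma_j)+O_{\mathbb Q}(1+j/\sqrt k),\qquad\sigma w_{k-j}=h(\Gamma'_j-j)+O_{\mathbb Q}(1+j/\sqrt k).\tag{7}$$

(a) Regularity follows from (7), the law of the iterated logarithm and Kolmogorov's inequality. On $\mathcal A$ we have $L'_{j-1}\le L_j\le L'_j$, where $L_0'=1$. So $|\omega(j)-w_j|\le C(1+\eta_j\mathcal H_N/\Gamma_k)$. A union bound shows that $\max_j\eta_j/d_j^{1/4}$ is tight.

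(b) For fixed $j$, we have $L'_{k-j}/N-e^{-\Gamma'_j/\kappa_0}\to0$ in probability. If $w$ is $A$-regular, then $\sum_{j>r}L'_{k-j}/N\le Ce^{-cr}$.

Extend $(\Gamma'_j)$ to an infinite Poisson process. The series $\Xi=\sum_{j\ge1}e^{-\Gamma'_j/\kappa_0}$ is $e^{-\Gamma_1'/\kappa_0}$ times an independent finite factor. So $\Xi$ has no atoms and $\mathbb P(\Xi<1)>0$. With $\mathcal A_r=\{\sum_{j\le r}e^{-\Gamma'_j/\kappa_0}<1\}$, it follows that
$$\lim_{r\to\infty}\limsup_{N\to\infty}\mathbb Q(\mathcal A\triangle\mathcal A_r)=0.\tag{8}$$
In particular $\mathbb Q(\mathcal A)\to\mathbb P(\Xi<1)$.

(c) Fix $r$. Replace the last $r$ exponentials by independent copies, which changes the partial sums in (7) by a tight amount. Apply the block coupling of Section 4 to the centered exponentials at each end; the probabilities of bad blocks are summable. This gives independent Brownian motions $W^\pm$, jointly independent of $\mathcal A_r$, such that on $[1,m]$
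$$|w(u)-\rho W_u^+|+|w(n-u)-\rho W_u^-|\le O_{\mathbb Q}(1)\,(u^{1/4}+u/\sqrt m).$$
Lemma 6(b) gives $\Phi^\pm=\Phi_{[1,m]}(\rho W^\pm)+O_{\mathbb Q}(1)$. Since $\log m=\log\log N+O(1)$, Theorem 3 gives the stated limit conditionally on $\mathcal A_r$. Now use (8). ∎

The remaining task is the following statement.

**Proposition 9.** For all $A$ and $\varepsilon>0$ there is $y$ such that, for all large $N$ and all boxes $(R_j)$ whose wall is $A$-regular,
$$\mathbb Q\big(|\beta M-\log N-k\lambda+\Delta|>y\ \big|\ (R_j)\big)\le\varepsilon .$$

In Sections 6–8 we fix such boxes and write $\mathbb P$ for the conditional law. Regularity gives
$$\log R_j=hj+O(d_j^{0.51}),\qquad\sum_{i\le j}R_i\le Cd_jR_j.\tag{9}$$
For the second bound, note that $R_i\le R_j$ for $i\le j$, and $R_i\le R_je^{-h(j-i)/2}$ once $j-i\ge Cd_j$.

## 6. The phases

Partial summation gives
$$|\mathbb E\,e(\ell_j\alpha)|\le\frac{C}{R_j\|\alpha\|}.\tag{10}$$
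We use the Erdős–Turán–Koksma inequality [KN]. For a random point $X$ of $\mathbb T^\nu$, with $\nu\in\{1,2\}$, the discrepancy over boxes is at most
$$C\Big(\frac1q+\sum_{0<|a|_\infty\le q}|\mathbb E\,e(a\cdot X)|\Big).\tag{11}$$

Put $p_j=p_0d_j^{12}$, where $p_0$ is a large fixed integer. Call $\mathbf t\in\mathbb T^\nu$ **$j$-resonant** if $\|a\cdot\mathbf t\|\le p_j^9/R_j$ for some $a\in\mathbb Z^\nu$ with $0<|a|_\infty\le p_j^3$. In either dimension, the set $\mathrm{Res}_j$ of such points has measure
$$|\mathrm{Res}_j|\le Cp_j^{15}/R_j.\tag{12}$$

Divide $\mathbb T$ into $p_j$ equal arcs. If $\mathbf t$ is not $j$-resonant, then (10) and (11) show that $\ell_j\mathbf t$ has discrepancy $O(p_j^{-3})$. So for every product $I$ of $\nu$ arcs,
$$\mathbb P(\ell_j\mathbf t\in I)=p_j^{-\nu}\big(1+O(1/p_j)\big).\tag{13}$$
Call a random phase in $\mathbb T$ **$j$-flat** if its arc probabilities satisfy (13). Let $f_j(x)$ be the infimum of $f$ on the arc containing $x$.

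Let $X_l$, $i<l\le j$, be independent phases, with $X_l$ being $l$-flat, and let $g_l\in\{f,f_l\}$. Consider the walk with $Y_i=x$ and
$$Y_l-Y_{l-1}=\beta g_l(X_l)-\lambda-\log(R_l/R_{l-1})+\Delta\mathbf 1\{l-1\le n/2<l\}.\tag{14}$$

**Lemma 10.** (a) For $0\le i\le j\le n$ and $|x|,|x'|\le z$,
$$\mathbb P\big(Y_l\le z+d_l^{1/4}\text{ for }i\le l\le j,\ Y_j\ge x'\big)\le\frac{R_i}{R_j}\,e^{x-x'}\,\Psi(d_i+d_j+z).$$

(b) Let $r$ be large, and $n$ large in terms of $r$. If $i=r$, $j=n-r$ and $x=-\sigma r^{2/3}$, then
$$\mathbb P\big(Y_l\le-d_l^{1/4}\text{ for }i\le l\le j,\ Y_j\ge x-\sigma\big)\ge cR_r/R_{n-r}.$$

*Proof.* Since $e^{\beta f}$ has bounded variation, $\mathbb Ee^{\beta g_l(X_l)}=e^\lambda(1+O(1/p_l))$. Let $\tilde{\mathbb P}$ be the law obtained by tilting each $X_l$ by $e^{\beta g_l}$. For the same reason, the arc probabilities of $X_l$ under $\tilde{\mathbb P}$ differ from those of $\Theta$ by $O(1/p_l)$ in total.

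We can therefore couple $X_l$ and $\Theta$ so that, outside an event of probability $O(p_l^{-1/2})$, they lie in the same arc and $\|\Theta\|\ge p_l^{-1/2}$. In that case $|g_l(X_l)-f(\Theta)|\le Cp_l^{-1/2}$. Both $\tilde{\mathbb E}e^{\beta|g_l(X_l)|}$ and $\mathbb Ee^{\beta|f(\Theta)|}$ are bounded. By Cauchy–Schwarz, and since $p_l^{-1/4}\le d_l^{-3}$, the steps
$$\xi_l=\beta(\lambda'(\beta)-g_l(X_l))/\sigma$$
are admissible under $\tilde{\mathbb P}$.

Since $\sum1/p_l\le C$, on $\{Y_j>-\infty\}$ we have
$$\frac{d\mathbb P}{d\tilde{\mathbb P}}\asymp\frac{R_i}{R_j}\exp\big(x-Y_j+\Delta\mathbf 1\{i\le n/2<j\}\big).$$
Suppose $i\le n/4$ and $j\ge3n/4$. As $\beta\lambda'(\beta)-\lambda=h$, the process $-Y_l/\sigma$ has the form $H_l$ of Proposition 7, with $\zeta=\Delta/\sigma$. That proposition gives (b), and gives (a) in this case.

In the other cases, either the term $\Delta$ is absent or $d_i+d_j\ge n/4$. In the latter case $e^\Delta\le\Psi(d_i+d_j)$. So (a) follows by bounding the tilted probability by $1$. ∎

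## 7. The upper bound in Proposition 9

Define
$$Y_j(t)=\beta\sum_{l\le j}f(\ell_lt)-j\lambda-\log R_j+\Delta\mathbf 1\{j>n/2\}.$$
This has the increments (14), and $Y_j(t)\le Cj$. Put $\mathrm{Res}_0=\mathbb T$. We first control resonant angles.

**Lemma 11.** For each $\varepsilon>0$ there are events $G_i$, depending only on $\ell_1,\dots,\ell_i$, such that $\mathbb P(\bigcap_iG_i)\ge1-\varepsilon$ and $\sum_{i=0}^nU_i\le C_\varepsilon$, where
$$U_i=R_i\int_{\mathrm{Res}_i}\mathbb E\big[\mathbf 1_{G_i}e^{Y_i(t)}\Psi(i+|Y_i(t)|)\big]dt .$$
The expression inside the expectation is read as $0$ when $Y_i(t)=-\infty$.

*Proof.* Fix $\delta\in(0,1)$ with $\delta(1+\beta\log2)\le h/2$. By (10), (11) and the bounded variation of $e^{\beta f}$, there is a constant $q_0$ such that
$$\mathbb Ee^{\beta f(\ell_lt)-\lambda}\le e^\delta\quad\text{whenever }\|qt\|>q_0^2/R_l\text{ for all }1\le q\le q_0.\tag{15}$$

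For $i\ge i_1$, let $G_i$ be the event that at least $\sqrt i$ of the lengths $\ell_l$ with $l\le\delta i/2$ are divisible by $q_0!$. For $i<i_1$, let $G_i$ be the whole space. For all but boundedly many $l$, divisibility has probability at least $c$. So $\mathbb P(G_i^c)\le Ce^{-ci}$, and a large $i_1$ gives $\mathbb P(\bigcap G_i)\ge1-\varepsilon$.

For bounded $i$ we have $U_i\le C$, so assume $i$ is large. By (9), the event $\{Y_i(t)\le-4hi\}$ contributes at most $CR_ie^{-2hi}\le Ce^{-hi/2}$ to $U_i$. Put $i_0=\lceil\delta i\rceil$. There are two kinds of angle.

First suppose $\|qt\|\le q_0^2/R_{i_0}$ for some $q\le q_0$. Every length counted in $G_i$ then satisfies
$$\|\ell_lt\|\le q_0^2R_l/R_{i_0}\le Ce^{-h\delta i/3}.$$
So on $G_i$ we have $Y_i(t)\le Ci-ci^{3/2}\le-4hi$. This contribution has already been counted.

For every other $t$, (15) applies to all $l\ge i_0$. Therefore
$$\prod_{l\le i}\mathbb Ee^{\beta f(\ell_lt)-\lambda}\le2^{\beta\delta i}e^{\delta i}\le e^{hi/2}.$$
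On $\{Y_i(t)>-4hi\}$ we have $|Y_i(t)|\le Ci$. Also $e^{\Delta\mathbf 1\{i>n/2\}}\le\Psi(i)$. The remaining contribution is thus at most $\Psi(i)\,|\mathrm{Res}_i|\,e^{hi/2}$. By (9) and (12), this is at most $Ce^{-hi/4}$. ∎

Let $G=\bigcap G_i$, let $y\ge1$, and put $b_j=y+d_j^{1/4}$. Let $\tau$ be the first $j$ with $\max_tY_j(t)>b_j$. On $\{\tau=j\}$, (14) shows that every $t$ satisfies $Y_l(t)\le b_l+Cd_j$ for all $l\le j$.

By (9), the polynomial $\prod_{l\le j}(1-z^{\ell_l})$ has degree at most $Cd_jR_j$. By Bernstein's inequality, its modulus is at least half its maximum on an arc of length $c/(d_jR_j)$. Hence
$$\mathbb P(\tau=j,G)\le Cd_jR_j\int_{\mathbb T}\mathbb P\big(G,\ Y_l(t)\le b_l+Cd_j\ \forall l\le j,\ Y_j(t)\ge b_j-\beta\big)\,dt .$$
For each $t$, let $i\le j$ be the last index with $t\in\mathrm{Res}_i$. Replace $G$ by $G_i$ and condition on $\ell_1,\dots,\ell_i$. The phases $\ell_lt$ with $i<l\le j$ are flat. Lemma 10(a), with $z=|Y_i(t)|+y+Cd_j$, gives
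$$\mathbb P(\tau=j,G)\le\Psi(d_j+y)\,e^{-y-d_j^{1/4}}\sum_{i\le j}U_i .$$
Summing over $j$ yields $\mathbb P(\tau\le n)\le\varepsilon+C_\varepsilon e^{-y/2}$.

If $\tau>n$, then $\max_tY_n(t)\le y+1$. We also have $\log R_n=\log N+O(1)$ and $f(\ell_*t)\le\log2$. So
$$\beta M\le\log N+k\lambda-\Delta+y+C.$$
This proves the upper bound.

## 8. The lower bound in Proposition 9

Fix a large $r$, and put $n'=n-r$ and $x_r=-\sigma r^{2/3}$. Below, $o_r(1)$ tends to $0$ as $r\to\infty$, uniformly over $A$-regular walls and all $n$ that are large in terms of $r$.

Condition on $\ell_1,\dots,\ell_r$. Let $\mathcal G$ be the set of $t\in\mathbb T$ that are not $l$-resonant for any $r<l\le n'$, and that satisfy $\|\ell_lt\|\ge r^{-2}$ for all $l\le r$. By (9) and (12), $|\mathcal G|=1-o_r(1)$.

Let $\hat Y_l(t)$ be the walk (14) with $\hat Y_r=x_r$, $X_l=\ell_lt$ and $g_l=f_l$. Define
$$E(t)=\big\{\hat Y_l(t)\le-d_l^{1/4}\text{ for }r\le l\le n',\ \hat Y_{n'}(t)\ge x_r-\sigma\big\}.$$
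Let $\mathcal Z$ be the measure of the set of $t\in\mathcal G$ for which $E(t)$ occurs.

Let $\pi$ be the probability of this event when the phases are independent and uniform. For such phases, let $\pi_j(x)$ be the probability of meeting the conditions at times $j,\dots,n'$, starting from $\hat Y_j=x$. It vanishes unless $x\le-d_j^{1/4}$. Since $d_j>r$ for $r\le j\le n'$, Lemma 10 gives
$$\pi\ge c\,\frac{R_r}{R_{n'}},\qquad\sup_x\pi_j(x)\le C\,\frac{R_j}{R_{n'}}\exp\big(\sigma r^{2/3}-\tfrac12d_j^{1/4}\big).\tag{16}$$

**First moment.** The event $E(t)$ depends only on which arcs contain the phases. Also $\sum_{r<l\le n'}1/p_l=o_r(1)$. So (13) gives $\mathbb E\mathcal Z=(1+o_r(1))\pi$.

**Second moment.** Let $s,t\in\mathcal G$. If $(s,t)$ is not $l$-resonant for any $r<l\le n'$, then (13) in dimension two gives
$$\mathbb P(E(s)\cap E(t))=(1+o_r(1))\pi^2.$$
Otherwise, let $j\in(r,n']$ be the last index at which $(s,t)$ is resonant. Given $\ell_1,\dots,\ell_j$, both walks meet their remaining conditions with probability at most $C\pi_j(\hat Y_j(s))\,\pi_j(\hat Y_j(t))$, again by (13). Bound the factor for $s$ by its supremum. For the steps up to $j$, apply (13) to $t$ alone. This gives
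$$\mathbb P(E(s)\cap E(t))\le C\pi\sup_x\pi_j(x),$$
whatever the integer relation causing the resonance.

Combining this with (12) and (16),
$$\frac{\mathbb E\mathcal Z^2}{\pi^2}\le1+o_r(1)+\frac{Ce^{\sigma r^{2/3}}}{R_r}\sum_{r<j\le n'}p_j^{15}e^{-d_j^{1/4}/2}.$$
The sum is bounded and $R_r=e^{hr+o(r)}$, so the right side is $1+o_r(1)$. By Cauchy–Schwarz, $\mathbb P(\mathcal Z>0)=1-o_r(1)$.

**The remaining cycles.** On $\{\mathcal Z>0\}$, choose $t\in\mathcal G$ for which $E(t)$ occurs, as a function of $\ell_1,\dots,\ell_{n'}$. This $t$ is not $n'$-resonant, and $R_l\ge R_{n'}$ for $l>n'$. By (10) and (11), each $\ell_lt$ with $l>n'$ has conditional discrepancy $O(p_{n'}^{-3})$. The same holds for $\ell_*t$: given $\ell_1,\dots,\ell_{n-1}$, it is a translate of $-\ell_nt$.

So, with probability $1-O(1/r)$, all these $r+1$ phases are at distance at least $r^{-2}$ from $0$. The first $r$ phases have the same property by the definition of $\mathcal G$. Using $f\ge f_l$, the event $E(t)$ and (9), we obtain
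$$\begin{aligned}\beta M&\ge(n'-r)\lambda+\log(R_{n'}/R_r)-\Delta-Cr\log r\\&\ge\log N+k\lambda-\Delta-Cr\log r\end{aligned}$$
with probability $1-o_r(1)$. Choosing $r$ large in terms of $A$ and $\varepsilon$ completes the proof of Proposition 9. ∎

## 9. Proofs of the main results

**Theorems 1 and 2.** By Proposition 9 and Lemma 8(a), the variable
$$\beta M-\log N-k\lambda+\Delta$$
is tight under $\mathbb Q$. By Lemma 8(b) it is tight under $\mathbb Q(\cdot\mid\mathcal A)$, and hence under $\mathbb P_{N,k}$. By Lemmas 8(a) and 6(b), replacing $w$ by $\omega$ changes $\Delta$ by a tight amount. This proves Theorem 1. Lemma 8(c) then gives Theorem 2. ∎

**Corollary 4.** Under the Ewens law, $(K-\theta\log N)/\sqrt{\theta\log N}$ is asymptotically standard Gaussian [ABT]. Condition on $K$ and apply Theorems 1 and 2, which are uniform for $\kappa$ near $\theta$. It remains to replace $\kappa=K/\log N$ by $\theta$ in the parameters.

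The function $\kappa\mapsto\min_{b>0}(1+\kappa\lambda(b))/b$ is smooth, and the minimum is attained at $\beta(\kappa)$. Its tangent at $\theta$ is obtained by fixing $b=\beta(\theta)$. So the leading term changes by $O((\kappa-\theta)^2\log N)=O_{\mathbb P}(1)$. Since $\gamma$ is convex, $c(\cdot)$ is locally Lipschitz, and the second term changes by $o_{\mathbb P}(1)$.

The conditional limit law does not depend on $K$, which gives the joint convergence to independent Gaussians. Finally, since $v(\rho)>0$, for each fixed $y$ we have $\sup_x\mathbb P_{N,k}(|M-x|\le y)\to0$, uniformly for $\kappa$ near $\theta$. So no centering that depends only on $N$ and $K$ makes $M$ tight. ∎

## References

[ABT] R. Arratia, A. D. Barbour, S. Tavaré, *Logarithmic Combinatorial Structures: A Probabilistic Approach*, EMS, 2003.

[CG] N. Cook, H. Gu, preprint on the maximum of Poissonian log-correlated fields, 2026. Its results and Conjecture 1.6 are cited as described in [Lu].

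[CMN] R. Chhaibi, T. Madaule, J. Najnudel, On the maximum of the CβE field, *Duke Math. J.* 167 (2018).

[CZ] N. Cook, O. Zeitouni, Maximum of the characteristic polynomial for a random permutation matrix, *Comm. Pure Appl. Math.* 73 (2020), 1660–1731.

[FHK] Y. Fyodorov, G. Hiary, J. Keating, Freezing transition, characteristic polynomials of random matrices, and the Riemann zeta function, *Phys. Rev. Lett.* 108 (2012), 170601.

[K1] X. Kriechbaum, Tightness for branching random walk in time-inhomogeneous random environment, arXiv:2205.11643.

[K2] X. Kriechbaum, Tightness for branching random walk in a space-inhomogeneous random environment, arXiv:2408.01555.

[KN] L. Kuipers, H. Niederreiter, *Uniform Distribution of Sequences*, Wiley, 1974.

[KR] S. Karlin, Y. Rinott, Classes of orderings of measures and related correlation inequalities I, *J. Multivariate Anal.* 10 (1980).

[Lu] Z. Lu, Spectral extremes under exact cycle conditioning, arXiv:2609.13331, version of 30 November 2026.

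[MM1] B. Mallein, P. Miłoś, Brownian motion and random walk above quenched random wall, *Ann. Inst. H. Poincaré Probab. Statist.* 54 (2018); arXiv:1507.08578.

[MM2] B. Mallein, P. Miłoś, Maximal displacement of a supercritical branching random walk in a time-inhomogeneous random environment, *Stochastic Process. Appl.* 129 (2019).

[P] A. Prékopa, On logarithmic concave measures and functions, *Acta Sci. Math. (Szeged)* 34 (1973).

[PZ] E. Paquette, O. Zeitouni, The extremal landscape for the CβE ensemble, *Forum Math. Sigma* 13 (2025).

[Sa] A. I. Sakhanenko, Rate of convergence in the invariance principle for variables with exponential moments that are not identically distributed, *Trudy Inst. Mat. (Novosibirsk)* 3 (1984).

[St] C. Stone, A local limit theorem for nonlattice multi-dimensional distribution functions, *Ann. Math. Statist.* 36 (1965).

[T] B. Tsou, Eigenvalue fluctuations of symmetric group permutation representations on k-tuples and k-subsets, arXiv:1810.11904.
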